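# Lie applicability from Taylor's formula: a short proof of the Musso–Nicolodi theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musso and Nicolodi proved that two nondegenerate surfaces in Lie sphere geometry are second order deformations of each other exactly when they have the same canonical coframe, or equivalently the same quotient of cubic to quadratic form. We give a short, self-contained proof. Once the two curvature spheres are suitably scaled, the theorem can be read off from their second order Taylor expansions. No structure equations, exterior differentiation or gauge theory are needed. The argument applies to all umbilic-free surfaces, and it also gives the canonical frame in closed form.

## 1. Statement and background

Throughout, $\{i,j\}=\{1,2\}$, and repeated indices are not summed.

Let $V=\mathbb R^6$ carry the form $\langle x,x\rangle=-2x_0x_5-2x_1x_4+x_2^2+x_3^2$ of signature $(4,2)$. Let $\Lambda$ be the manifold of null 2-planes in $V$. The group $H=SO(V)/\{\pm I\}$ acts on $\Lambda$ by Lie sphere transformations, and $H_0$ denotes its identity component.

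We regard a smooth map $f:M\to\Lambda$ from a surface as a bundle of planes. It is *Legendre* if the derivatives of its sections lie in $f^\perp$. Two maps $f,\tilde f$ are *$k$-th order deformations* of each other if there is a smooth $B:M\to H$ such that, for every $p$, the maps $B(p)f$ and $\tilde f$ agree to order $k$ at $p$. The deformation is *trivial* if $B$ is constant.

A *curvature chart* of a Legendre immersion $f$ is a coordinate rectangle $(u_1,u_2)$ on which $f$ has a basis $s_1,s_2$ with
$$\partial_js_i\in f .$$
The lines $\mathbb Rs_i$ are the *curvature spheres*. We call $f$ *umbilic-free* if curvature charts cover $M$. We call it *nondegenerate* if, in addition, both curvature spheres are immersions into $\mathbb P(V)$.

These are the usual notions. A surface $x$ in $S^3$ with unit normal $\nu$ lifts to the span of $\xi=(x,1,0)$ and $\zeta=(\nu,0,1)$ in $\mathbb R^4\oplus\mathbb R^{0,2}\cong V$. Away from umbilics it has curvature line coordinates, in which $\partial_j\nu=-\kappa_j\partial_jx$, and one takes $s_i=\zeta+\kappa_j\xi$.

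Write the columns of a matrix in $O(V)$ as $A=(S_1,S_2,N_2,N_1,T_2,T_1)$. Their only nonzero products are $\langle N_i,N_i\rangle=1$ and $\langle S_i,T_i\rangle=-1$. For oriented $M$, a *canonical frame* of $f$ is a local map $A$ into $SO(V)$ such that $S_1,S_2$ span $f$ and
$$dS_i\equiv\alpha^iN_i+\alpha^jS_j,\qquad dN_i\equiv\alpha^iT_i\pmod{S_i} \tag{1.1}$$
for 1-forms with $\alpha^1\wedge\alpha^2>0$. Written in terms of $(\alpha^I_J)=A^{-1}dA$, with $\alpha^1=\alpha^3_0$ and $\alpha^2=\alpha^2_1$, these are the defining equations of [MN]:
$$\alpha^4_0=\alpha^2_0=\alpha^3_1=\alpha^3_2=\alpha^1_0-\alpha^2_1=\alpha^0_1-\alpha^3_0=\alpha^0_2=\alpha^1_3=0 .$$

Lemma 3 below shows that a nondegenerate $f$ has a canonical frame, unique up to sign. The pair $(\alpha^1,\alpha^2)$ is the *canonical coframe*, and
$$\Phi=-\alpha^1\alpha^2,\qquad \Psi=-(\alpha^1)^3+(\alpha^2)^3$$
are the *quadratic* and *cubic forms*. Let $\mathcal F(f)\to M$ be the bundle of canonical frames modulo sign, and let $\omega^i$ be the pullback of $\alpha^i$ to it.

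**Theorem A** (Musso–Nicolodi [MN, Theorem 2.10]). *Let $f,\tilde f:M\to\Lambda$ be non-congruent, nondegenerate Legendre immersions of an oriented surface. The following are equivalent.*

1. *$f$ and $\tilde f$ are non-trivial second order deformations of each other.*
2. *There is a bundle isomorphism $\mathcal F(f)\to\mathcal F(\tilde f)$ over $M$ that pulls $\tilde\omega^1,\tilde\omega^2$ back to $\omega^1,\omega^2$.*
3. *$f$ and $\tilde f$ have the same canonical coframe.*
4. *$\Psi/\Phi=\tilde\Psi/\tilde\Phi$.*

*When these hold, one can take $B=\tilde AA^{-1}$ in (1).*

In [MN] the canonical frames and the deformation take values in $H_0$. The last sentence of the theorem gives that version. Section 5 discusses these conventions.

### Previous work

The proof in [MN] has three stages. It derives a contact criterion in a chart of $\Lambda$, and then characterises first order deformations. Finally it computes twenty quadratic forms in the entries of two Maurer–Cartan matrices, and resolves the resulting conditions using the structure equations. The construction of the canonical frame is omitted.

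Pember [P2] gave an invariant treatment of deformations, valid for umbilic-free surfaces. He proves a general criterion for deformations of maps into projective space and applies it to $\Lambda\subset\mathbb P(\wedge^2V)$. He finds that second order deformations correspond to closed 1-forms with values in $f\wedge f^\perp$. The link between these forms and Blaschke's invariants is a separate step, treated in [P1] within the gauge theory of Clarke [C].

### What is new

We compare the two surfaces directly, one point at a time, and never differentiate $B$. Section 2 scales the curvature spheres so that $\partial_js_i=\beta_is_j$, where the functions $\beta_1,\beta_2$ are determined by $f$ and the chart. Section 3 then proves the following.

**Theorem B.** *For umbilic-free Legendre immersions $f,\tilde f$ of any surface $M$, the following are equivalent.*

- *(a) $f$ and $\tilde f$ are second order deformations of each other.*
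- *(b) For each $p$ there is $g_p\in H$ such that $g_pf$ and $\tilde f$ agree to second order at $p$.*
- *(c) $f$ and $\tilde f$ have the same curvature charts, and the same $\beta_1,\beta_2$ in each.*

Condition (b) assumes no regularity in $p$. The $\beta_i$ may vanish, so the theorem includes canal surfaces and Dupin cyclides, which have no canonical coframe. Theorem A is the case $\beta_1\beta_2\neq0$ in different notation, as Section 4 shows.

The material of Section 2 is classical and goes back to Blaschke [B]; see also Ferapontov [F1, F2] and Burstall and Hertrich-Jeromin [BH]. Frames like that of Lemma 3 appear in [B, F1, F2]. Condition (c) is the classical definition of Lie applicability recalled in [F2], and the model for Theorem B is Fubini's theorem on projective applicability [Fu]. The contribution here is the direct argument of Section 3. We prove all the classical facts that it uses.

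## 2. Scaling the curvature spheres

Fix a curvature chart of $f$. Since $f$ is a Legendre immersion and $\partial_is_j\in f$, the vector $\partial_is_i$ lies in $f^\perp$ but not in $f$. The form on $f^\perp/f$ is positive definite, and $\partial_i(as_i)\equiv a\,\partial_is_i \pmod f$. So there is a scaling of $s_i$, unique up to sign, for which
$$n_i:=\partial_is_i\quad\text{is a unit vector.}$$

Put $m_i=\partial_in_i$. Differentiating $\langle s_i,n_i\rangle=0$ and $\langle n_i,n_i\rangle=1$ gives $\langle s_i,m_i\rangle=-1$ and $\langle n_i,m_i\rangle=0$. Let
$$t_i=m_i+\tfrac12\langle m_i,m_i\rangle s_i,$$
the unique null vector congruent to $m_i$ modulo $s_i$.

**Lemma 1.** *There are functions $\beta_i$ with $\partial_js_i=\beta_is_j$. The matrix $E=(s_1,s_2,n_2,n_1,t_2,t_1)$ lies in $O(V)$.*

*Proof.* Write $\partial_js_i=\ell s_i+\beta_is_j$. Applying $\partial_i$ gives $\partial_jn_i\equiv\ell n_i\pmod f$. Since $n_i\in f^\perp$ has length one, $\ell=0$. Hence $\partial_jn_i\in f$, and so $\partial_jm_i=\partial_i\partial_jn_i\in f+\mathbb Rn_i$.

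It remains to show that $s_1,n_1,m_1$ are orthogonal to $s_2,n_2,m_2$. Applying $\partial_j$ to $\langle n_i,s_j\rangle=0$ gives $\langle n_i,n_j\rangle=0$. So for $x\in\{s_i,n_i,m_i\}$ we have $\partial_jx\perp n_j$, and therefore
$$\langle x,m_j\rangle=\partial_j\langle x,n_j\rangle .$$
Taking $x=s_i$ and $x=n_i$ gives $m_j\perp s_i,n_i$. By symmetry $m_i\perp n_j$, and then $x=m_i$ gives $m_i\perp m_j$. ∎

Changing the sign of $s_1$ changes the sign of three columns of $E$. So we may, and do, require $\det E=1$. The chart then determines $\beta_1,\beta_2$, and it determines $E$ up to an overall sign. For $g\in SO(V)$, the surface $gf$ has frame $gE$ and the same $\beta_i$.

**Curvature directions.** For $X\in T_pM$, the derivative $df(X)$ is the linear map $f(p)\to V/f(p)$ given by $s_i\mapsto du_i(X)\,n_i$. It has a kernel exactly when $X$ lies along a coordinate direction, and $\ker df(\partial_j)=\mathbb Rs_i$. These two *curvature directions* therefore depend only on the 1-jet of $f$, and they are unchanged by $H$. The curvature charts are exactly the charts that have them as coordinate directions.

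**Change of chart.** Locally, then, two curvature charts differ by operations of two kinds.

- Swapping $u_1$ and $u_2$. This replaces $(s_1,s_2)$ by $(s_2,-s_1)$, where the sign keeps $\det E=1$. It replaces $(\beta_1,\beta_2)$ by $(-\beta_2,-\beta_1)$.
- Replacing each $u_i$ by $\phi_i(u_i)$. With $a_i=\phi_i'$ and $c_i=\phi_i''/\phi_i'$, this makes the substitution
$$(s_i,\ n_i,\ t_i)\longmapsto\Big(a_is_i,\ \ n_i+c_is_i,\ \ a_i^{-1}\big(t_i+c_in_i+\tfrac12c_i^2s_i\big)\Big), \tag{2.1}$$
which has determinant one.

In both cases $E$ becomes $\pm EC$, where the matrix $C$ depends only on the change of coordinates.

## 3. Proof of Theorem B

Fix a point $p$. Let $O_k$ denote any smooth scalar or vector function whose derivatives of order less than $k$ vanish at $p$.

Two maps into $\Lambda$ agree to order $k$ at $p$ if and only if they have local bases that differ by $O_{k+1}$. Indeed, a plane depends smoothly on a basis, and near a given plane a basis can be chosen to depend smoothly on the plane. In that case, every section of one map is a section of the other plus $O_{k+1}$.

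**(c) ⇒ (a).** Put $B=\tilde EE^{-1}$. A change of chart multiplies $E$ and $\tilde E$ on the right by the same matrix, up to sign. So $B$ is a well-defined smooth map $M\to H$.

Fix $p$ and replace $f$ by $B(p)f$, so that $E(p)=\tilde E(p)$. By Lemma 1, the first derivatives of $s_i$ are
$$\partial_is_i=n_i,\qquad\partial_js_i=\beta_is_j,$$
and its second derivatives are
$$\partial_i^2s_i\equiv t_i,\qquad\partial_i\partial_js_i\equiv0,\qquad\partial_j^2s_i\equiv\beta_in_j\pmod f .$$
The same formulas hold for $\tilde s_i$, with the same $\beta_i$. So $\tilde s_i-s_i=O_2$, and its second derivatives at $p$ lie in $f(p)$. By Taylor's formula there are functions $q_{i1},q_{i2}=O_2$ with
$$\begin{aligned}\tilde s_i&=s_i+q_{i1}s_1(p)+q_{i2}s_2(p)+O_3\\&=(s_i+q_{i1}s_1+q_{i2}s_2)+O_3 .\end{aligned}$$
The two expressions in parentheses form a basis of $f$ near $p$. Hence $f$ and $\tilde f$ agree to second order at $p$.

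**(a) ⇒ (b)** is immediate. The last implication uses the following observation.

**Lemma 2.** *Suppose $f$ and $\tilde f$ share a curvature chart around $p$ and agree to order $k\ge1$ at $p$. Then $\tilde s_i=\varepsilon_is_i+O_k$, with $\varepsilon_i=\pm1$.*

*Proof.* Write $\tilde s_i=xs_i+ys_j+O_{k+1}$ with smooth functions $x,y$. Modulo sections of $f$,
$$\partial_j\tilde s_i\equiv y\,n_j+O_k,\qquad\partial_i\tilde s_i\equiv x\,n_i+O_k .$$
Now $\partial_j\tilde s_i$ is a section of $\tilde f$, hence a section of $f$ plus $O_{k+1}$. Thus $y=O_k$. Also $\partial_i\tilde s_i$ is a unit vector, so $x^2=1+O_k$, that is, $x=\pm1+O_k$. ∎

**(b) ⇒ (c).** The curvature directions depend only on 1-jets, so they agree at every point. Hence $f$ and $\tilde f$ have the same curvature charts.

Fix $p$ and replace $f$ by $g_pf$, which does not change the $\beta_i$. Lemma 2 gives $\tilde s_i=\varepsilon_is_i+O_2$. Comparing values and first derivatives at $p$, we get
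$$\tilde s_i=\varepsilon_is_i,\qquad\tilde n_i=\varepsilon_in_i,\qquad\tilde\beta_i=\varepsilon_1\varepsilon_2\,\beta_i .$$
Moreover $\tilde t_i\equiv\varepsilon_it_i\pmod{f^\perp}$ at $p$, since both sides have the same products with $s_1$ and $s_2$. So $E^{-1}\tilde E$ is triangular at $p$, with determinant $(\varepsilon_1\varepsilon_2)^3$. This determinant is $1$, so $\tilde\beta_i(p)=\beta_i(p)$. ∎

## 4. Proof of Theorem A

It remains to express the canonical frame in terms of $E$ and the $\beta_i$.

Since $ds_i=n_i\,du_i+\beta_is_j\,du_j$, nondegeneracy means $\beta_1\beta_2\ne0$. Swapping the coordinates preserves $\beta_1\beta_2$. So exactly one ordering of the coordinates has $\beta_1\beta_2\,du_1\wedge du_2>0$.

**Lemma 3.** *A nondegenerate $f$ has a canonical frame, unique up to sign. With the ordering just described, it is obtained from $E$ by the substitution (2.1) with*
$$a_i=(\beta_i\beta_j^2)^{1/3},\qquad c_i=-\partial_i\beta_i/\beta_i ,$$
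*and its coframe is $\alpha^i=a_i\,du_i$.*

*Proof.* Let $A$ be a canonical frame. By (1.1), $df(X)$ kills $S_i$ when $\alpha^i(X)=0$. So the lines $\ker\alpha^i$ are the curvature directions, and for one ordering of the coordinates $\alpha^i=a_i\,du_i$ with $a_i\ne0$. Modulo $S_i$, the equations (1.1) now read
$$\partial_iS_i\equiv a_iN_i,\qquad\partial_iN_i\equiv a_iT_i,\qquad\partial_jS_i\equiv a_jS_j,\qquad\partial_jN_i\equiv0 .$$

The first equation says that $s_i=S_i/a_i$ is scaled as in Section 2, and that $N_i=n_i+c_is_i$ for some function $c_i$. Since $T_i$ is null, the second then says that $A$ is obtained from $E$ by (2.1). In particular $\det E=\det A=1$, as required.

Modulo $s_i$ we have $\partial_jS_i\equiv a_i\beta_is_j$ and $\partial_jn_i=\partial_i(\beta_is_j)\equiv(\partial_i\beta_i)s_j$. So the last two equations say
$$a_i\beta_i=a_j^2,\qquad\partial_i\beta_i+c_i\beta_i=0 . \tag{4.1}$$
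The stated $a_i,c_i$ are the only solution of (4.1) with $a_i\neq0$. They give $\alpha^1\wedge\alpha^2=\beta_1\beta_2\,du_1\wedge du_2$, which forces the ordering. This proves uniqueness.

Conversely, (2.1) preserves all inner products and the determinant, and with these $a_i,c_i$ all four equations hold. This proves existence. ∎

By (4.1),
$$\frac\Psi\Phi=\frac{(\alpha^1)^2}{\alpha^2}-\frac{(\alpha^2)^2}{\alpha^1}=\beta_2\frac{du_1^2}{du_2}-\beta_1\frac{du_2^2}{du_1}. \tag{4.2}$$
The right side is unchanged by swapping the coordinates, so (4.2) holds in every curvature chart.

**(1) ⇒ (3).** By Theorem B, $f$ and $\tilde f$ have the same curvature charts and the same $\beta_i$. By Lemma 3 they have the same coframe.

**(3) ⇒ (4)** is immediate.

**(4) ⇒ (1).** On each tangent plane, the poles of the rational function (4.2) are the curvature directions. So the curvature charts agree, and comparing coefficients gives $\tilde\beta_i=\beta_i$. By Section 3, $B=\tilde EE^{-1}$ is a second order deformation. It is not constant, since $f$ and $\tilde f$ are not congruent. By Lemma 3, $A=EC$ and $\tilde A=\tilde EC$ with the same $C$, so $B=\tilde AA^{-1}$.

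**(2) ⇔ (3).** By Lemma 3, each bundle projects diffeomorphically onto $M$. These projections identify $\omega^i$ with $\alpha^i$ and $\tilde\omega^i$ with $\tilde\alpha^i$. ∎

## 5. Complements

Nothing in this section is needed for the proofs above.

### Third order rigidity

Lemma 2 also gives the rigidity announced in [MN] and proved in [P2]: *umbilic-free third order deformations of a connected surface are congruent.*

Suppose $g_pf$ and $\tilde f$ agree to third order at $p$, for every $p$. Lemma 2 with $k=3$, together with $\varepsilon_1=\varepsilon_2$, gives $\tilde s_i=\pm g_ps_i+O_3$ with a common sign. So $B=\tilde EE^{-1}$ carries $s_i$, $n_i$ and their first derivatives to the corresponding vectors for $\tilde f$.

Differentiating $Bs_i=\tilde s_i$ and $Bn_i=\tilde n_i$ now shows that $dB$ vanishes on $f^\perp$. Hence
$$(\partial_jB)m_i=-(\partial_i\partial_jB)n_i=(\partial_iB)\partial_jn_i=0 .$$
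The skew endomorphism $B^{-1}\partial_jB$ thus kills a hyperplane. Its rank is even, so it is zero, and $B$ is constant.

### The identity component

Let $R\in H\setminus H_0$. By Lemma 3, the canonical frame of $Rf$ is $RA$. So for connected $M$, exactly one of $f$ and $Rf$ has its canonical frame in $H_0$. Taking canonical frames in $H_0$, as in [MN], is therefore an implicit normalisation of the surfaces. Working in $H$ includes that case and removes the restriction.

### Matrices in place of transformations

The introduction of [MN] takes the acting group to be $H_0$, while its computations use matrices. Suppose one requires $B$ to take values in $SO(V)$ or its identity component, and reads $\mathcal F(f)$ as the double cover formed by the matrices $\pm A$.

Then (1) ⇔ (2) ⇒ (3) ⇔ (4) still holds. By Section 3 and Lemma 3, a matrix deformation sends $S_1$ to $\pm\tilde S_1$, which identifies the double covers. Conversely, an isomorphism as in (2) gives (3) and fixes the sign of $\tilde AA^{-1}$. If $M$ is simply connected, $B$ lifts to matrices, and all four conditions are equivalent.

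On a general surface, however, (3) ⇒ (1) requires working modulo $\pm I$, as the following example shows.

Take distinct reals $\theta_1,\theta_2,\theta_3$ with sum zero. Put $x_k=e^{2\theta_k}$ and $w_k=x_k/\prod_{l\ne k}(x_k-x_l)$. Lagrange interpolation and $x_1x_2x_3=1$ give
$$\sum_kw_kx_k^r=1,\,0,\,0,\,1\qquad\text{for } r=-2,\,-1,\,0,\,1 .$$
Exactly one $w_k$ is negative, so $\mathbb C^3$ with the form $\sum_k w_k|z_k|^2$ is isometric to $V$. Define
$$s_1=\Big(\exp\big(\sqrt{-1}\,(e^{\theta_k}u_1-e^{-\theta_k}u_2)\big)\Big)_{k=1,2,3},\qquad s_2=\partial_2s_1 .$$
Then $\partial_1s_2=s_1$. The four sums say that the $s_i$ are null and that the $\partial_is_i$ are unit vectors. Differentiation gives $\langle s_1,s_2\rangle=0$ and $\langle ds_1,s_2\rangle=0$. So $s_1,s_2$ span a Legendre immersion. Choose the isometry with $V$ so that $E(0)=I$. Then $\beta_1=\beta_2=1$, the canonical frame $E$ lies in the identity component, and the coframe is $(du_1,du_2)$.

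Let $\rho=\sqrt{21}/10$, and define $f$ and $\tilde f$ by
$$(\sinh\theta_k)=(-2\rho,\,0,\,2\rho),\qquad(\sinh\tilde\theta_k)=(\rho,\,3\rho,\,-5\rho).$$
The $\tilde\theta_k$ sum to zero because $\sinh(\tilde\theta_1+\tilde\theta_2)=\tfrac{17}{10}\rho+\tfrac{33}{10}\rho=5\rho$.

Translation by $\frac{\pi}{2\rho}(1,1)$ fixes each $s_i$ and changes the sign of each $\tilde s_i$. So $f$ and $\tilde f$ descend to a cylinder, where they have the same coframe. There the curvature spheres of $f$ are trivial line bundles, while those of $\tilde f$ are Möbius bundles. A matrix-valued deformation would identify these bundles, so none exists.
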